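\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\BC{{\mathbb C}} \def\BQ{{\mathbb Q}} \def\BP{{\mathbb P}}
\def\BA{{\mathbb A}} \def\Gm{{\mathbb G_m}}
\def\CA{{\mathcal A}} \def\CE{{\mathcal E}} \def\CF{{\mathcal F}}
\def\CH{{\mathcal H}} \def\CI{{\mathcal I}} \def\CN{{\mathcal N}}
\def\CO{{\mathcal O}} \def\CW{{\mathcal W}}
\def\fM{{\mathfrak M}} \def\fZ{{\mathfrak Z}} \def\fh{{\mathfrak h}}
\def\fsl{{\mathfrak{sl}}}
\def\tM{{\widetilde M}} \def\tfM{{\widetilde{\mathfrak M}}} \def\tP{{\widetilde P}}
\def\sK{{\mathsf K}} \def\st{{\mathsf t}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\Quot}{Quot}
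\DeclareMathOperator{\rk}{rk} \DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td} \DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The Chow rings of O'Grady's varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Beauville--Voisin conjecture for the hyper-K\"ahler tenfolds and sixfolds obtained by resolving singular moduli spaces of sheaves on an arbitrary K3 or abelian surface, and we construct a multiplicative Chow--K\"unneth decomposition for the tenfolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 or abelian surface, let $w$ be a Mukai vector of rank $r>0$ with $\langle w,w\rangle=2$, and let $H$ be a $2w$--generic ample divisor. The semistable sheaves with Mukai vector $w$ are then all stable, and they form a connected symplectic fourfold $X$. The moduli space $M$ of semistable sheaves with Mukai vector $2w$ has dimension 10. Its singular points are the strictly semistable sheaves, namely the extensions of two points of $X$. Blowing up the reduced singular locus gives a symplectic resolution (\cite{OG1,OG2,LS}):
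$$
\tM \longrightarrow M.
$$
The associated \underline{O'Grady variety} is:
$$
Y=\begin{cases} \tM &\text{if } S \text{ is a K3 surface,}\\
\text{a fiber of the Albanese map } \tM\to S\times\widehat S &\text{if } S \text{ is abelian.}\end{cases}
$$
It is a hyper-K\"ahler variety of type OG10 or OG6, respectively (\cite{PR}).

We will study the rational Chow ring $A^*(Y)$. Beauville conjectured in \cite{Be} that, on any projective hyper-K\"ahler variety, a polynomial in divisors which vanishes in cohomology also vanishes in the Chow ring. Voisin extended the conjecture to Chern classes in \cite{Vo}, and proved it for varieties of lines on cubic fourfolds and for Hilbert schemes of few points on a K3 surface. Later work treats generalized Kummer varieties (\cite{Fu}), double EPW sextics (\cite{La}), and Beauville's statement for all Hilbert schemes (\cite{MN}). For O'Grady's two deformation types, the statement about divisors is known when there is an isotropic divisor class (\cite{R2,MR,MO}). It is also known that the motive of $Y$ lies in the tensor category generated by that of $S$ (\cite{FFZ,Fl}), but this does not determine the intersection product. Our main result is the full conjecture for $Y$.

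\begin{theorem}\label{thm:bv}
For all $S,w,H$ as above, the cycle class map is injective on the subring of $A^*(Y)$ generated by divisors and the Chern classes of $Y$.
\end{theorem}

Shen and Vial conjectured in \cite{SV} that the motive of a hyper-K\"ahler variety has a grading which lifts that of cohomology and is compatible with the product. Such gradings exist for Hilbert schemes (\cite{Vi}) and generalized Kummer varieties (\cite{FTV}). We obtain the following for the tenfolds.

\begin{theorem}\label{thm:mck}
If $S$ is a K3 surface, there is a self-dual decomposition of Chow motives:
$$
\fh(Y)=\bigoplus_{i=0}^{10}\fh^{2i}(Y)
$$
such that $\fh^{2i}(Y)$ has cohomology $H^{2i}(Y)$, the product sends $\fh^{2i}\otimes\fh^{2i'}$ to $\fh^{2i+2i'}$, and $c_i(Y)$ lies in $A^i(\fh^{2i}(Y))$.
\end{theorem}

\begin{theorem}\label{thm:powers}
If $S$ is a K3 surface and $5l+2\rk\NS(S)\leq 45$, then the subring of $A^*(Y^l)$ generated by divisors, Chern classes of the factors, and diagonals injects into cohomology. If $\fh(S)$ is finite-dimensional, this holds for every $l$.
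\end{theorem}

By \cite{R1}, Theorems \ref{thm:bv} and \ref{thm:mck} pass to all hyper-K\"ahler varieties birational to $Y$. For K3 surfaces, these include the resolved moduli spaces of Bridgeland semistable objects of \cite{MZ}. We make no claim about general deformations of $Y$.

We will use Chern characters of the universal sheaf to build an operator:
$$
f:\sK\longrightarrow\fh(\tM)
$$
from a sum $\sK$ of summands of motives of powers of $S$. For smooth moduli spaces, such an operator is onto because of Markman's formula for the diagonal (\cite{Ma}, see also \cite{Bu,Ne}). We also need the pairing $f^tf$, and its analogues with more factors, to lie in the Beauville--Voisin ring of $S^k$ (or in O'Sullivan's ring, if $S$ is abelian). Semisimplicity then expresses the diagonal of $\tM$ in terms of $f$, and all three theorems reduce to known facts about $S^k$. No Franchetta property is assumed, in contrast with the comparison of Chow rings of smooth moduli spaces in \cite{MSY}.

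In Section \ref{sec:singular} we control the required integrals on the singular moduli space, by presenting it as a quotient of a Quot scheme which has a reduced virtual class. In Section \ref{sec:resolution} we transfer them to $\tM$, which carries no universal sheaf, by means of a smooth stack whose good moduli space is $\tM$. The theorems are deduced in Sections \ref{sec:k3} and \ref{sec:abelian}.

\section{The singular moduli space}\label{sec:singular}

\subsection{}\label{sub:dist}

Chow groups have rational coefficients, and those of quotient stacks are defined as in \cite{EG}. We identify the Chow groups of a gerbe with finite stabilizers with those of its base. The letter $T$ denotes an arbitrary smooth projective variety. A morphism and its product with $T$ have the same name, and $\int_B$ is the push-forward along $B\times T\to T$. We may assume that $H$ is very ample, and symmetric if $S$ is abelian.

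We now define graded subrings $R(S^k)\subset A^*(S^k)$, whose elements will be called \underline{distinguished}. Suppose first that $S$ is a K3 surface. Let $o$ be the class of a point on a rational curve, and choose a subspace $\Lambda\subset\NS(S)_\BQ$ containing $H$ and $c_1(w)$. Then $R(S^k)$ is generated by the diagonals and the pull-backs of $o$ and $\Lambda$. For dual bases $D_a,D^a$ of $\Lambda$, the projector:
$$
\pi=\Delta-o_1-o_2-\sum_a D_a\times D^a\in R(S^2)
$$
cuts out $\Lambda^\perp\subset H^2(S,\BQ)$, which has dimension $b=22-\dim\Lambda$. The relations of \cite{BV} give:
$$
\pi_{12}o_1=\pi_{12}(D_a)_1=0,\qquad \pi_{12}^2=b\,o_1o_2,\qquad \pi_{12}\pi_{13}=o_1\pi_{23}.
$$
So $R(S^k)$ is spanned by the monomials in $\pi_{ij},o_i,(D_a)_i$ with no repeated factor of $S^k$. The second fundamental theorem for the orthogonal group yields (\cite{Vo,Yi}):
\begin{equation}\label{eqn:inj}
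R(S^k)\hookrightarrow H^*(S^k)\qquad\text{for } k\leq 2b+1.
\end{equation}
If $\fh(S)$ is finite-dimensional, then \eqref{eqn:inj} holds for all $k$, by \cite{Yi}.

If $S$ is abelian, we let $R(S^k)$ consist of the symmetrically distinguished cycles. By \cite{OS}, on any abelian variety these form a subring which contains the symmetric divisors and maps isomorphically onto cycles modulo numerical equivalence. They are preserved by pull-back and push-forward along homomorphisms.

In both cases, the rings $R(S^k)$ contain $H$ and the Chern classes of $S$, and are stable under pull-back and push-forward along projections and diagonals. The points of $S$ with distinguished class are Zariski dense: one takes torsion points in the abelian case, and points on rational curves in the K3 case (\cite{CGL}).

A motive will be called \underline{elementary} if it is a finite direct sum of motives:
$$
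\begin{cases}\st^{\otimes k}(i)\text{ with } k\leq 5,\text{ where } \st=(S,\pi)(1), &\text{if } S \text{ is a K3 surface,}\\
\fh(S^k)(i) &\text{if } S \text{ is abelian.}\end{cases}
$$
A morphism between elementary motives is distinguished if all its entries are.

\begin{lemma}\label{lem:ss}
In the K3 case, assume $\dim\Lambda\leq 2$. For any distinguished morphism $g$ between elementary motives, there is a distinguished morphism $g'$ with $gg'g=g$.
\end{lemma}

\begin{proof}
Such a $g'$ exists in any semisimple category. In the abelian case, distinguished morphisms are the same as morphisms of numerical motives, which are semisimple by \cite{J}. In the K3 case, the distinguished morphisms $\st^{\otimes k}(i)\to\st^{\otimes l}(i')$ are spanned by the perfect matchings of $k+l$ points. In particular:
\begin{equation}\label{eqn:twist}
\text{distinguished morphisms } \st^{\otimes k}(i)\to\st^{\otimes l}(i') \text{ vanish unless } i=i'.
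\end{equation}
For $k,l\leq 5$ and $i=i'$, the first fundamental theorem and \eqref{eqn:inj} identify them with the $O(\Lambda^\perp)$--equivariant maps $(\Lambda^\perp)^{\otimes k}\to(\Lambda^\perp)^{\otimes l}$.
\end{proof}

\subsection{}

Suppose we are given one or several perfect complexes $\CE$ on $B\times S$. A \underline{universal class} on $B\times S^k$ is the push-forward from some $B\times S^{k+l}$ of a polynomial in the various pull-backs of the $\ch_i(\CE)$, with coefficients in $R(S^{k+l})$. If $B$ is singular, we regard it as an operational class. Universal classes form a graded ring. By Grothendieck--Riemann--Roch, they include the Chern character of the relative $\RHom$ between any two complexes which are either among the $\CE$, or constant with distinguished Chern character.

For example, let $B$ be the moduli space of rank one torsion free sheaves with a fixed Mukai vector, where $c_1\in\Lambda$ in the K3 case. Thus $B=S^{[d]}$ or $B=S^{[d]}\times\widehat S$. In the latter case, we build the universal sheaf from the universal ideal, a symmetric line bundle and the Poincar\'e bundle. The recursion of \cite{EGL}, which holds in Chow groups (see \cite[Proposition 2.6]{Vo}), writes integrals over $S^{[d]}$ in terms of diagonals and Chern classes of $S$. Therefore:
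\begin{equation}\label{eqn:egl}
\int_B\alpha\in R(S^k)\quad\text{for every universal class }\alpha\text{ on } B\times S^k.
\end{equation}

\subsection{}\label{sub:v}

Choose disjoint sets $\Sigma_1,\dots,\Sigma_{2r}\subset S$, each made of $h^0(H)+1$ points with distinguished class, such that no curve in $|H|$ contains $h^0(H)$ points of the same set. By the Serre construction (\cite[Theorem 5.1.1]{HL}), there is a locally free extension:
$$
0\longrightarrow\CO_S\longrightarrow V\longrightarrow\bigoplus_{i=1}^{2r}I_{\Sigma_i}(H)\longrightarrow 0,
$$
all of whose components are non-split. The sheaves $\CO_S$ and $I_{\Sigma_i}(H)$ are simple, and there are no maps between distinct ones. Hence $V$ is simple. Scaling the extension class degenerates $V$ over $\BA^1$ to the direct sum $V_0$, whose endomorphism algebra is $\BC^{2r+1}$. Note that $\ch(V)$ is distinguished.

Let $v\in\{w,2w\}$, take $m\gg0$, and write:
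$$
\chi_E(l)=\chi(V^\vee\otimes E(l)),\qquad h(E)=\dim\Hom(V(-m),E).
$$
Since $c_1(V)$ is a multiple of $H$, the polynomials $\chi_E/\rk E$ define the usual Gieseker stability. Let $W$ be a vector space of dimension $\chi_v(m)$, and consider the scheme of quotients with Mukai vector $v$:
$$
Q=\Quot(W\otimes V(-m),v).
$$
The group $SL(W)$ acts on $Q$, with ample linearization $\det H^0(V^\vee\otimes E(l))$ for $l\gg m$.

\begin{lemma}\label{lem:git}
A quotient $E$ is a GIT semistable point of $Q$ if and only if $E$ is a semistable sheaf and $W\cong\Hom(V(-m),E)$. At such a point, the one-parameter subgroups of weight zero correspond to filtrations of $E$ by subsheaves with the same reduced Hilbert polynomial.
\end{lemma}

This is Simpson's construction with $V$ in place of $\CO_S$ (compare \cite{Ni}). We give the argument because we need it on all of $Q$, not only on the closure of the torsion free locus.

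\begin{proof}
As in \cite[Section 4.4]{HL}, the point is semistable precisely when:
\begin{equation}\label{eqn:hm}
\dim W'\cdot\chi_E\leq\dim W\cdot\chi_{E'}
\end{equation}
for every $W'\subset W$, where $E'$ is the subsheaf generated by $W'$. Equalities correspond to weight zero. In what follows, all bounds are independent of $m$. Since $V^\vee$ embeds in some $\CO_S(c)^{\oplus\rk V}$, the Le Potier--Simpson estimate (\cite[Section 3.3]{HL}) gives:
\begin{equation}\label{eqn:lps}
h(F)\leq\frac{\rk V\cdot\rk F\cdot H^2}{2}\,\max\left(0,\,m+\frac{\mu(F)}{H^2}+C\right)^2
\end{equation}
for slope semistable $F$ of rank at most $2r$. The leading term in $m$ is that of $\dim W\cdot\rk F/\rk v$.

Let $E$ be semistable, and let $E'\subset E$ be saturated. If the minimal slope of $E'$ is very negative, then \eqref{eqn:lps} gives $h(E')<\dim W\cdot\rk E'/\rk v$. The remaining $E'$ form a bounded family, so they are generated by $V(-m)$ and satisfy $h(E')=\chi_{E'}(m)$. This proves \eqref{eqn:hm}, together with the description of the equalities.

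Conversely, assume \eqref{eqn:hm}, and let $\bar E$ be the quotient of $E$ by its torsion. Then $W$ injects into $\Hom(V(-m),\bar E)$, and every torsion free quotient $E''$ of $E$ satisfies:
\begin{equation}\label{eqn:quot}
h(E'')\geq\dim W\cdot\rk E''/\rk v.
\end{equation}
By \eqref{eqn:lps}, the minimal slope of $\bar E$ is bounded below. As $\deg\bar E\leq\deg v$, all its slopes are bounded. Put $G=V^\vee\otimes\bar E$. By the Grauert--M\"ulich theorem, there is a uniform $m_0$ such that the restriction of $G$ to a general curve in $|H|$ is $m_0$--regular. For $i\geq m_0$, it follows that $H^2(G(i))=0$ and that $h^1(G(i))$ strictly decreases until it vanishes (\cite[Lecture 14]{Mu}). Consider:
$$
h^0(G(i))-\chi_v(i)=h^1(G(i))-\chi_{\mathrm{Tors}(E)}(i).
$$
This number is bounded above at $i=m_0$, by \eqref{eqn:lps}. If $E$ has torsion, then $\chi_{\mathrm{Tors}(E)}$ is either strictly increasing or a positive constant, so the number is negative at $i=m$. This contradicts \eqref{eqn:quot} for $E''=\bar E$.

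Thus $E$ is torsion free with bounded slopes, so it belongs to a bounded family. Hence $h(E)=\dim W$, and \eqref{eqn:quot} for the last Harder--Narasimhan quotient shows that $E$ is semistable.
\end{proof}

\subsection{}\label{sub:pairs}

Let $\BP W$ be the space of lines in $W$. Polarize $Q\times\BP W$ by the product of a high power of the polarization of $Q$ with $\CO_{\BP W}(1)$, and set:
$$
P_v=(Q\times\BP W)/\!\!/SL(W).
$$
By Lemma \ref{lem:git} and the Hilbert--Mumford criterion, a pair $(E,s)$ is semistable precisely when $E\in Q^{ss}$ and $s:V(-m)\to E$ does not factor through a proper subsheaf with the same reduced Hilbert polynomial. An automorphism of $E$ fixing such an $s$ is the identity, so $PGL(W)$ acts freely on semistable pairs.

Write $\CE$ for the universal quotient, and $\CW=\RHom(V(-m),\CE)$ for the equivariant bundle on $Q^{ss}$ with fiber $W$. The sheaf $\CE\otimes\CO_{\BP W}(1)$ descends to $P_v\times S$. Its universal classes include $\xi=c_1(\CO_{\BP W}(1))$, because $c_1(\CW)=0$ in $SL(W)$--equivariant Chow groups. Hence they also include the universal classes of $\CE$. Let $\tau$ be the Riemann--Roch transformation of Baum--Fulton--MacPherson.

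\begin{theorem}\label{thm:integrals}
For $v\in\{w,2w\}$ and any universal class $\alpha$ on $P_v\times S^k$, we have:
$$
\int_{P_v}\alpha\cap\tau(\CO_{P_v})\in R(S^k).
$$
\end{theorem}

We define universal classes on $X$ by means of the sheaf $\CE$ on the finite gerbe $[Q^{ss}/SL(W)]\to X$. Since $P_w\to X$ is a fibration in projective spaces, inserting a power of $\xi$ and taking the component of lowest codimension gives:
\begin{equation}\label{eqn:x}
\int_X\alpha\in R(S^k)\quad\text{for every universal class }\alpha\text{ on } X\times S^k.
\end{equation}

\subsection{}\label{sub:reduced}

We will use reduced virtual classes of Quot schemes, as in \cite{MOP}. Consider a Quot scheme of $S$, such that each of its points $0\to K\to G\to E\to0$ satisfies:
\begin{equation}\label{eqn:cond}
\Hom(E,K)=0,\quad\text{and the sequence does not split.}
\end{equation}
By Serre duality, the first condition says that the obstruction theory $\RHom(K,E)$ is perfect. The cosection:
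$$
\Ext^1(K,E)\longrightarrow\Ext^2(E,E)\xrightarrow{\ \mathrm{tr}\ }H^2(\CO_S)=\BC
$$
is the Serre pairing with the extension class, so it is onto by the second condition. Removing it gives the reduced obstruction theory, of class $\RHom(K,E)+\CO$. More precisely, one takes the derived Quot scheme and base changes its determinant map from the derived to the classical Picard stack, as in \cite{STV}. This construction is equivariant and works in families. We denote the resulting virtual class and virtual structure sheaf by $[\Quot]^{\mathrm{red}}$ and $\CO^{\mathrm{red}}$.

Condition \eqref{eqn:cond} holds for the quotients with Mukai vector $v$ of the following sheaves.

\begin{itemize}
\item $G=W\otimes V(-m)$ or $G=V(-m)$. Since $V$ is simple, any non-zero composition $G\to E\to V(-m)$ is onto. As $\rk E<\rk V$, we get $\Hom(E,G)=0$.
\item $G=V_0(-m)$. This sheaf has no nilpotent endomorphisms, and its direct summands have degree smaller than that of $v$.
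\end{itemize}

Suppose now that $G=\bigoplus G_i$ with all $G_i$ simple, and let a torus scale the summands. The fixed locus is a union of products of Quot schemes of the $G_i$. Call a factor trivial if $K_i=0$ or $E_i=0$, in which case it is a point with zero obstruction theory. Every other factor has its own surjective cosection, and the reduction removes only their sum. If two factors are non-trivial, a surjective cosection remains, and the virtual class vanishes by \cite{KL}. This is the vanishing used in \cite{MPT,MOP}. By virtual Riemann--Roch (\cite{FG}), it also holds in rational $K$--theory. Therefore:
\begin{equation}\label{eqn:one}
\text{only fixed loci with exactly one non-trivial factor contribute.}
\end{equation}

\begin{proposition}\label{prop:quot}
The integral of a universal class over $[\Quot(V(-m),v)]^{\mathrm{red}}$ lies in $R(S^k)$.
\end{proposition}

\begin{proof}
The degeneration of Subsection \ref{sub:v} produces a cycle on $\BA^1\times S^k$, whose restrictions to $0$ and $1$ agree. So we may replace $V$ by $V_0$. We then apply virtual localization (\cite{GP}) to the torus which scales the rank one summands $G_i$ of $V_0(-m)$. By \eqref{eqn:one}, each contributing locus is a scheme $Q'$ of rank one subsheaves $K\subset G_i$ with a fixed Mukai vector. Here $\deg K<\deg G_i$ because $m\gg0$, and the class $c_1(K)$ is a combination of $H$ and $c_1(w)$.

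Let $B$ be the moduli space of the sheaves $K$. Since $\Hom(G_i,K)=0$ everywhere on $B$, the complex $\RHom(K,G_i)$ is represented by a map of vector bundles $C^0\to C^1$. Then $Q'\subset\BP(C^0)$ is the zero scheme of a section of $C^1(1)$. This presentation has virtual tangent class:
$$
\big(2\CO-\RHom(K,K)\big)+\big(\RHom(K,G_i)-\CO\big)=\RHom(K,G_i/K)+\CO.
$$
A virtual class on a projective scheme depends only on the virtual tangent class (\cite{Si}), so $[Q']^{\mathrm{red}}$ is the localized Euler class of $C^1(1)$. The powers of the hyperplane class therefore push forward to Segre classes of $\RHom(K,G_i)$, which are universal classes on $B$. The integrand and the Chern character of the virtual normal bundle are polynomials in the hyperplane class and in universal classes on $B\times S^k$. We conclude by \eqref{eqn:egl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integrals}]
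Let $\CE_i$ be the pull-back of $\CE\otimes\CO_{\BP W}(1)$ to $Q\times\BP W\times S^k$ through the $i$--th factor of $S^k$, and consider the product of Adams operations:
$$
\CA=\psi^{n_1}(\CE_1)\otimes\dots\otimes\psi^{n_k}(\CE_k).
$$
As a polynomial in the $n_i$, the class $\ch(\CA)$ has coefficients $\prod_i\ch_{d_i}(\CE_i)$. All universal classes are obtained from these by distinguished correspondences between powers of $S$. So it suffices to take $\alpha=\ch(\CA)$.

The stack of semistable sheaves has dimension $\langle v,v\rangle+1$ (see \cite{KLS}, or Subsection \ref{sub:local}). Thus $Q^{ss}$ has the reduced virtual dimension, and $\CO^{\mathrm{red}}$ restricts to its structure sheaf. Let $\Theta$ be a power of the polarization which descends to $P_v$. For $d\gg0$, Serre vanishing and the definition of the GIT quotient give an equality in $K_0(S^k)$:
\begin{equation}\label{eqn:quant}
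\chi\big(P_v,\CA\otimes\Theta^d\big)=\chi\big(Q\times\BP W,\CO^{\mathrm{red}}\otimes\CA\otimes\Theta^d\big)^{SL(W)},
\end{equation}
where $\chi$ denotes push-forward to $S^k$.

We compute the character on the right by virtual localization (\cite{Qu}) for a maximal torus of $SL(W)$. By \eqref{eqn:one}, every contributing fixed locus is a copy of $\Quot(V(-m),v)$. Virtual Riemann--Roch turns the Chern character of its contribution into integrals of universal classes, which are distinguished by Proposition \ref{prop:quot}. Hence every weight space, and so the invariant part, has distinguished Chern character. By \eqref{eqn:quant}, we obtain:
$$
\int_{P_v}\ch(\CA)\,e^{d\,c_1(\Theta)}\cap\tau(\CO_{P_v})\in R(S^k)
$$
for all $d\gg0$. This expression is polynomial in $d$, so we may set $d=0$.
\end{proof}

\section{The resolution}\label{sec:resolution}

\subsection{}\label{sub:local}

From now on $v=2w$ and $\dim W=2n$. Let $\fM=[Q^{ss}/GL(W)]$ be the stack of semistable sheaves. By \cite[Section 5]{D}, the morphism $\fM\to M$ is modeled, \'etale locally on $M$, on the stack of modules over the preprojective algebra of the Ext quiver. At a sheaf $F^{\oplus2}$, this means two-dimensional modules for the quiver with two loops. The Ext quiver of $F_1\oplus F_2$ also occurs in this model, at a sum of two distinct one-dimensional modules. So a single model covers all singular points:
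$$
\big[\BC^4\times\mathsf N/GL_2\big],\qquad
\mathsf N=\big\{\phi\in\BC^4\otimes\fsl_2\ :\ \phi(\fsl_2^\vee)\subset\BC^4\text{ is isotropic}\big\},
$$
where $\BC^4$ is symplectic. Let $U$ be the tautological bundle on its Lagrangian Grassmannian $LG$. By \cite[Th\'eor\`eme 2.1]{LS}, the corresponding model for $\tM$ is the total space of $\mathrm{Sym}^2U$ over $\BC^4\times LG$.

The total space of $U\otimes\fsl_2$ maps onto $\mathsf N$, so $\mathsf N$ is a complete intersection of three quadrics, of dimension 9. It is smooth where $\phi$ has rank 2, and the map is an isomorphism there. The complementary locus has dimension 6, and its preimage has dimension 7. Thus $\mathsf N$ is normal and Gorenstein, and the map is a small resolution.

\begin{definition}\label{def:stacks}
Let $\tfM$ be the closure of the stable locus in $\fM\times_M\tM$. We define the following stacks over $\tfM$, where all $F_i$ have Mukai vector $w$:
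$$
\fZ^+=\big\{0\to F_1\to E\to F_2\to0\big\},\qquad \fZ=\big\{E=F_1\oplus F_2\big\}.
$$
The stack $\fZ$ is a $\mathbb G_m^2$--gerbe over a closed subscheme $Z\subset X^2\times_M\tM$. We have maps:
$$
\begin{tikzcd}
\fZ \ar[r] \ar[rr,bend left=30,"\iota"] \ar[rd] & \fZ^+ \ar[r,"\nu"'] \ar[d] & \tfM \ar[d,"q"]\\
X^2 & Z \ar[l,"\rho"] \ar[r,"j"'] & \tM
\end{tikzcd}
$$
and an involution $\sigma$ of $\fZ$ and of $Z$, which exchanges $F_1$ and $F_2$.
\end{definition}

Filtrations and gradings are maps from $[\BA^1/\Gm]$ and $B\Gm$, so they commute with \'etale base change on $M$. We may therefore compute all these spaces in the local model. Let $\mathfrak d\subset\mathfrak b\subset\fsl_2$ be the diagonal and the upper triangular matrices, and let $B_2\subset GL_2$ be the Borel subgroup. As total spaces over $\BC^4\times LG$, we have:
$$
\begin{array}{c|c|c|c|c}
\tfM&\fZ^+&\fZ&Z&\tM\\ \hline
\rule{0pt}{12pt}[U\otimes\fsl_2/GL_2]&[U\otimes\mathfrak b/B_2]&[U\otimes\mathfrak d/\mathbb G_m^2]&U&\mathrm{Sym}^2U
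\end{array}
$$
Here $q$ is contraction with a multiple of the Killing form. For $x\in\BC^4$ and $a\in U$, we have $j(x,a)=(x,a^2)$ and $\rho(x,a)=(x+a,x-a)$. We read off the following facts.

\begin{itemize}
\item All five spaces are smooth. The map $\tfM\to\fM$ is projective, and by Grauert--Riemenschneider the derived direct image of $\CO$ under it is $\CO$.

\item The projective ninefold $Z$ is irreducible, and $j$ identifies $Z/\sigma$ with the exceptional divisor $\tM\setminus M^s$. The map $\nu$ is projective, with image $q^{-1}(j(Z))$.

\item The fixed locus $Z^\sigma$ is an $LG$--bundle over the diagonal of $X^2$, so it is irreducible of codimension 2. Its complement $Z^\circ$ is a $\BP^1$--fibration over the complement of the diagonal. We write $\CI$ for the ideal of $Z^\sigma$.

\item The moving part of $\iota^*T\tfM$ consists of two sheaves $\CN^+$ and $\CN^-=\sigma^*\CN^+$, of weights $\pm(1,-1)$, and $\CN^+$ is tangent to $\fZ^+$. Locally we have $\CN^\pm\cong U/a\cong\CI$, and $\Omega_\rho\cong\mathrm{Sym}^2U/aU\cong\CI^2$. Taking double duals, we see that globally:
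\begin{equation}\label{eqn:ideals}
\CN^\pm\cong\CI\otimes\det\CN^\pm,\qquad\Omega_\rho\cong\CI^2\otimes\omega_Z.
\end{equation}

\item Along $Z^\circ$, a transverse slice to $\fZ$ in $\tfM$ is the plane $\CN^+\oplus\CN^-$. The map $q$ is the product of the two coordinates, and $\nu$ normalizes the union of the two axes.
\end{itemize}

\subsection{}

We now trivialize $\det\CW$ on all our stacks, without changing their names. In other words, we replace $GL(W)$ by $SL(W)$. Then $\tfM$ has dimension 10, and it is a finite gerbe over $M^s$.

Write $\tfM=[\widetilde Q/SL(W)]$, and choose a one-parameter subgroup with two weight spaces of dimension $n$. Then $\fZ$ and $\fZ^+$ are the quotients of its fixed and attracting loci in $\widetilde Q$ by the Levi and the parabolic subgroup. Let $\CF_1,\CF_2$ be the universal summands, let $\CW_i=\Hom(V(-m),\CF_i)$, and put $\theta=c_1(\CW_1)/n$. The Bia{\l}ynicki-Birula theorem gives:
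\begin{equation}\label{eqn:ident}
A^*(\fZ^+\times T)=A^*(\fZ\times T)=A^*(Z\times T)[\theta].
\end{equation}
Under this identification, $\nu^*=\iota^*$. The classes $e^{-\theta}\ch(\CF_1)$ and $e^{\theta}\ch(\CF_2)$ are the pull-backs of the universal Chern characters of the two factors of $X^2$. Set:
$$
t=c_1(\CN^+),\qquad\eta=c_1(\omega_Z),\qquad\zeta=[Z^\sigma].
$$
Let $R(Z\times S^k)$ be the ring generated by $\eta$, $\zeta$ and the pull-backs of universal classes on $X^2\times S^k$. It is stable under $\sigma$.

\begin{lemma}\label{lem:z}
The following hold.
\begin{enumerate}
\item[(a)] $t-2\theta\in R(Z)$ and $t+\sigma t=\eta$.
\item[(b)] The classes $\ch(\CN^\pm)$ and $\ch(TZ)$, as well as $\iota^*\alpha$ for any universal class $\alpha$ on $\tfM\times S^k$, lie in $R(Z\times S^k)[t]$ in each degree.
\item[(c)] $\int_Z$ sends $R(Z\times S^k)$ to $R(S^k)$.
\item[(d)] $A^*(Z\times T)$ is generated by $\eta$ and $\zeta$ as an algebra over $A^*(X^2\times T)$.
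\end{enumerate}
\end{lemma}

\begin{proof}
Away from the diagonal, $\CH=-\RHom(\CF_2,\CF_1)$ is a vector bundle of rank 2. Over $Z^\circ$, the Kodaira--Spencer map $\CN^+\to\CH$ is locally the inclusion $U/a\subset a^\perp/a$. So it identifies $Z^\circ$ with $\BP(\CH)$, and $\CN^+$ with the tautological subbundle. Since $Z^\sigma$ is irreducible of codimension 2, we get:
\begin{equation}\label{eqn:eta}
\eta=2t-c_1(\CH),\qquad\eta^2\in c_1(\CH)^2-4c_2(\CH)+\BQ\zeta.
\end{equation}
The class $e^{-2\theta}\ch(\CH)$ is universal on $X^2$, and $\sigma^*\CH=\CH^\vee$ by Serre duality. This proves (a).

Denote the normal bundle of $Z^\sigma$ by $U$. The differential of $\rho$ embeds it in $TX$. This identifies $Z^\sigma$ with the divisor in $Gr(2,TX)$ cut out by a non-degenerate two-form with values in a line bundle on $X$. By taking the Pfaffian, we see that the square of this line bundle is trivial. So the divisor has class $-c_1(U)$. Adjunction and self-intersection give:
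$$
\eta|_{Z^\sigma}=2c_1(U),\qquad\zeta|_{Z^\sigma}=c_2(U).
$$
By Grothendieck--Riemann--Roch, $\ch(\CI)$ and $\ch(\CI^2)$ are therefore polynomials in $\eta$ and $\zeta$. As $\ch(TX)$ is universal, (b) follows from \eqref{eqn:ideals} and (a).

By \eqref{eqn:eta}, any polynomial in $\eta,\zeta$ is a combination of $1$, $\eta$ and monomials divisible by $\zeta$, with universal coefficients. We have $\rho_*1=0$ and $\rho_*\eta=-2$. A monomial divisible by $\zeta$ pushes forward, through $Gr(2,TX)$, to $[\Delta_X]$ times a polynomial in the Chern classes of $X$. The class $[\Delta_X]$ is universal by \cite{Ma} (the formula is recalled in the proof of Proposition \ref{prop:onto}). Hence (c) follows from \eqref{eqn:x}.

Finally, the rational Chow groups of the fibers $\BP^1$ and $LG$ are spanned by powers of $\eta$. So (d) follows from the localization sequence for $Z^\sigma\subset Z$.
\end{proof}

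By part (a), we may use $t$ instead of $\theta$ in \eqref{eqn:ident}. The next formulas determine $\nu_*$.

\begin{lemma}\label{lem:rel}
There is a constant $c\in\BQ$ such that, for all $x\in A^*(Z\times T)$:
\begin{align}
\nu_*(x+\sigma x)&=q^*j_*x,\label{eqn:r1}\\
\nu_*\big(t(x-\sigma x)\big)&=0,\label{eqn:r2}\\
\iota^*\nu_*x&=x\cdot\sigma t+\sigma x\cdot t,\label{eqn:r3}\\
\iota^*\nu_*(tx)&=(x+\sigma x)\cdot t\cdot\sigma t+c\,\zeta x.\label{eqn:r4}
\end{align}
\end{lemma}

\begin{proof}
The proper map $\fZ^+\to\tfM\times Z$ is birational onto its image. Let $\Gamma_0$ and $\Gamma_1$ be the push-forwards of $1$ and $t$, which have codimensions 10 and 11. As correspondences, they act by $x\mapsto\nu_*x$ and $x\mapsto\nu_*(tx)$.

The fibers of $j$ are the orbits of $\sigma$, so $\tfM\times_{\tM}Z$ is the union of $\Gamma_0$ and $(1\times\sigma)\Gamma_0$. It has the expected codimension, and it is generically reduced by the description of the slice. Thus $(q\times j)^*[\Delta_{\tM}]=\Gamma_0+(1\times\sigma)\Gamma_0$, which is \eqref{eqn:r1}.

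Over $Z^\circ$, the split extensions form a divisor in $\fZ^+$ with normal bundle $\CN^+$. The preimage of $Z^\sigma$ in $\fZ^+$ has codimension 2, so the closure of this divisor has class $t$. Its image in $\tfM\times Z$ is invariant under $1\times\sigma$, which gives \eqref{eqn:r2}.

The refined pull-backs of $\Gamma_0$ and $\Gamma_1$ to $\fZ\times Z$ are supported on the union of the graphs of the identity and of $\sigma$. They have codimension 1 and 2 in this union. Over $Z^\circ$ the two graphs are disjoint, and they correspond to the two axes of the slice, whose normal bundles are $\CN^-$ and $\CN^+$. The self-intersection formula gives the classes $(\sigma t,\,t)$ on the two graphs for $\Gamma_0$, and $(t\cdot\sigma t,\,t\cdot\sigma t)$ for $\Gamma_1$. The remaining part of the union lies over $Z^\sigma$, and is irreducible of codimension 2. So it contributes nothing to $\Gamma_0$, and a multiple of its fundamental class to $\Gamma_1$. This proves \eqref{eqn:r3} and \eqref{eqn:r4}.
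\end{proof}

\subsection{}\label{sub:rm}

Put $u=\nu_*t\in A^2(\tfM)$. By \eqref{eqn:r4} and Lemma \ref{lem:z}(a), its restriction is:
$$
\bar u=\iota^*u=-2t^2+2\eta t+c\,\zeta.
$$
Thus any $\beta\in A^*(Z\times T)[t]$ can be written as $\sum_i\bar u^i(x_i+ty_i)$, with $x_i,y_i\in A^*(Z\times T)$. The projection formula gives:
\begin{equation}\label{eqn:expand}
\nu_*\beta=\sum_{i\geq0}u^i\,\nu_*(x_i+ty_i).
\end{equation}
Together with \eqref{eqn:r3} and \eqref{eqn:r4}, this shows that $\iota^*\nu_*$ preserves $R(Z\times S^k)[t]$.

\begin{definition}\label{def:rm}
Let $R(\tM\times S^k)$ be the set of classes $\gamma\in A^*(\tM\times S^k)$ such that:
$$
q^*\gamma=\alpha+\nu_*\beta
$$
for some universal class $\alpha$ and some $\beta\in R(Z\times S^k)[t]$.
\end{definition}

By the previous paragraph, Lemma \ref{lem:z}(b) and the projection formula, this is a graded subring. It is stable under distinguished correspondences between powers of $S$. By \eqref{eqn:r1}, it contains $j_*R(Z\times S^k)$.

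\begin{proposition}\label{prop:extend}
Every universal class on $M^s\times S^k$ is the restriction of an element of $R(\tM\times S^k)$.
\end{proposition}

The decomposition \eqref{eqn:decomp} below is a Chow-theoretic analogue of the semiorthogonal decompositions of \cite{SVdB}, although we will not use the latter.

\begin{proof}
Let $\alpha$ be a universal class on $\tfM\times S^k$. Extend its restriction to $M^s\times S^k$ to an arbitrary class $\gamma$ on $\tM\times S^k$. The difference $\alpha-q^*\gamma$ is supported on the image of $\nu$, so \eqref{eqn:expand} gives:
\begin{equation}\label{eqn:decomp}
\alpha=q^*\gamma+\sum_{i\geq0}u^i\,\nu_*(x_i+ty_i)
\end{equation}
for some $x_i,y_i\in A^*(Z\times S^k)$. If $x$ is $\sigma$--invariant, then \eqref{eqn:r1} implies:
$$
\nu_*x=\tfrac12q^*j_*x,\qquad u\cdot\nu_*x=\tfrac12\nu_*(t\cdot j^*j_*x).
$$
After changing $\gamma$ and the $y_i$, we may therefore assume that $\sigma x_i=-x_i$ for all $i$. By \eqref{eqn:r2}, we may also assume that $\sigma y_i=y_i$. Applying \eqref{eqn:r3} and \eqref{eqn:r4}, we find:
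$$
\iota^*\alpha=j^*\gamma+\sum_{i\geq0}\Big(\bar u^i(\eta-2t)\,x_i+\bar u^{i+1}y_i\Big).
$$
The polynomials $1$, $\bar u^i(\eta-2t)$ and $\bar u^{i+1}$ have degrees $0$, $2i+1$ and $2i+2$ in $t$, with non-zero constant leading coefficients. So they form a basis of $R(Z)[t]$ over $R(Z)$. Since $\iota^*\alpha\in R(Z\times S^k)[t]$, all $x_i$ and $y_i$ lie in $R(Z\times S^k)$. Then \eqref{eqn:decomp} shows that $\gamma\in R(\tM\times S^k)$.
\end{proof}

\begin{proposition}\label{prop:integrate}
For every $\gamma\in R(\tM\times S^k)$, we have:
$$
\int_{\tM}\gamma\in R(S^k)\qquad\text{and}\qquad\int_{\tM}\gamma\cdot\td(\tM)\in R(S^k).
$$
\end{proposition}

\begin{proof}
For homogeneous $\gamma$, the first integral is a component of the second, so we only treat the second. Let $\tP$ be the base change of $P_{2w}$ along $\tfM\to\fM$. It is a smooth projective variety, because up to a finite gerbe it is open in the projective bundle $\BP(\CW)$ over $\tfM$. The general fiber of $p:\tP\to\tM$ is a projective space, so $Rp_*\CO=\CO$ by \cite[Theorem 7.1]{Ko}. With $\alpha,\beta$ as in Definition \ref{def:rm}, we obtain:
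\begin{equation}\label{eqn:two}
\int_{\tM}\gamma\cdot\td(\tM)=\int_{\tP}\alpha\cdot\td(\tP)+\int_{P^+}\beta\cdot\td(\tP),
\end{equation}
where $P^+$ is the base change of $\tP$ along $\nu$. The derived direct image of $\CO_{\tP}$ on $P_{2w}$ is the structure sheaf. Hence the first term equals $\int_{P_{2w}}\alpha\cap\tau(\CO)$, which is distinguished by Theorem \ref{thm:integrals}.

For the second term, write $L=\CO_{\BP W}(1)$. The tangent bundle of $\tP$ pulls back to the class:
$$
TZ+\CN^++\CN^-+\CW_1\otimes L+\CW_2\otimes L-2\CO
$$
on $P^+$. By Lemma \ref{lem:z}, the integrand is thus a polynomial in $z_1=\xi+\theta$ and $z_2=\xi-\theta$, with coefficients in $R(Z\times S^k)$.

By stability, the section of $\CW\otimes L$ projects to a nowhere vanishing section of $\CW_2\otimes L$ on $P^+$. So we have smooth projective morphisms:
$$
P^+\longrightarrow\BP(\CW_2)\longrightarrow Z,
$$
where $\BP(\CW_2)$ is regarded as a Severi--Brauer scheme over $Z$. Their relative tangent bundles have classes $\CN^++\CW_1\otimes L-\CO$ and $\CW_2\otimes L-\CO$, and ranks $n$ and $n-1$. Therefore:
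$$
c_{n+1}(\CN^++\CW_1\otimes L)=0,\qquad c_n(\CW_2\otimes L)=0.
$$
The second relation is monic of degree $n$ in $z_2$ over $R(Z)$. Since $t-z_1+z_2\in R(Z)$, the first is monic of degree $n+1$ in $z_1$ over $R(Z)[z_2]$. So we may reduce the integrand to monomials $z_1^{a_1}z_2^{a_2}$ with $a_1\leq n$ and $a_2\leq n-1$. As $P^+\to Z$ has relative dimension $2n-1$, these push forward to constants. We conclude by Lemma \ref{lem:z}(c).
\end{proof}

\begin{proposition}\label{prop:onto}
There is an elementary motive $\sK$ and a split surjection:
$$
f:\sK\longrightarrow\fh(\tM)
$$
whose entries lie in the rings $R(\tM\times S^k)$.
\end{proposition}

\begin{proof}
We will show that $A^*(\tM\times T)$ is spanned by the images of morphisms of the required kind. For $T=\tM$, a preimage of the diagonal then gives a finite sum of such morphisms, together with a section.

We use \cite[Lemma 4]{Ma}, whose proof is valid in Chow groups. It concerns a complex of vector bundles $C^{-1}\to C^0\to C^1$ on a smooth variety, of even rank $d-2$. Suppose that the first map is injective as a map of sheaves. Suppose also that the cokernels of its dual and of the second map are line bundles on a smooth subvariety $\Gamma$ of codimension $d$. Then $c_{d-1}(C^\bullet)=0$ and $c_d(C^\bullet)=[\Gamma]$.

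Markman verifies these hypotheses for $\RHom(\CE,\CE')[1]$ along the diagonal of a moduli space of stable sheaves. A non-zero map between a stable and a semistable sheaf with the same Mukai vector is an isomorphism, so they also hold on $p^{-1}(M^s)\times\tP$. The vanishing of $c_{d-1}$ implies that $c_d$ is unchanged by twisting with line bundles. We obtain:
\begin{equation}\label{eqn:markman}
c_{10}\big(-\RHom(\CE,\CE')\big)=[\text{graph of }p]\in A^{10}(M^s\times\tP).
\end{equation}
Similarly, $c_4$ gives the diagonal of $X^2$. By Grothendieck--Riemann--Roch, the left-hand side of \eqref{eqn:markman} is a sum of terms $\int_{S^k}\alpha\cdot\alpha'$, with $\alpha$ universal on $M^s\times S^k$. Given $z\in A^*(\tM\times T)$, apply \eqref{eqn:markman} to $\xi^{2n-1}p^*z$. We find that the restriction of $z$ to $M^s\times T$ lies in the sum of the images of the correspondences $\alpha$. By Proposition \ref{prop:extend}, these extend to elements of $R(\tM\times S^k)$.

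It remains to treat the classes in $j_*A^*(Z\times T)$. By Lemma \ref{lem:z}(d) and the formula for $\Delta_X$, they lie in the images of elements of $j_*R(Z\times S^k)\subset R(\tM\times S^k)$. This completes the abelian case.

In the K3 case, we must bound the number of factors $\st$. We have:
$$
\ch\RHom(\CE,\CE')=\int_{S\times S}\ch(\CE^\vee)_1\cdot\ch(\CE')_2\cdot\Delta_*\td(S),
$$
and $\Delta_*\td(S)$ equals $\pi$ plus a sum of exterior products of distinguished classes. Only the terms with $\pi$ contribute a factor $\st$. The term which contracts $\ch_i(\CE)$ and $\ch_{i'}(\CE')$ with $\pi$ has codimension $i+i'-2$. It vanishes unless $i,i'\geq2$, because $\pi$ annihilates $1$ and $\Lambda$, while $c_1(\CE)$ is the sum of $c_1(v)$ and a class from the base. So each factor $\st$ uses up codimension at least 2. Thus \eqref{eqn:markman} factors through motives $\st^{\otimes k}(i)$ with $k\leq5$, and the diagonal of $X^2$ factors through those with $k\leq4$.
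\end{proof}

\subsection{}\label{sub:diag}

In the K3 case, we take $\Lambda$ to be the span of $H$ and $c_1(w)$ for the moment. Let $f$ be as in Proposition \ref{prop:onto}. Its transpose $f^t:\fh(\tM)\to\sK^\vee(-10)$ is a split injection. By Proposition \ref{prop:integrate}, the morphism $g=f^tf$ is distinguished. Choose $g'$ as in Lemma \ref{lem:ss}. Canceling $f^t$ and $f$ in the equation $f^tfg'f^tf=f^tf$, we obtain:
\begin{equation}\label{eqn:diag}
f\,g'f^t=\mathrm{Id}_{\fh(\tM)}.
\end{equation}
Let $R(\tM^l)\subset A^*(\tM^l)$ be the subring spanned by the classes:
$$
\int_{S^k}\prod_{i=1}^l\mathrm{pr}_i^*\gamma_i,\qquad\gamma_i\in R(\tM\times S^k).
$$

\begin{proposition}\label{prop:final}
The ring $R(\tM^l)$ contains the diagonals and the Chern classes of the factors. The injective map $(f^t)^{\otimes l}$ sends its elements to tuples of distinguished classes on powers $S^k$, where $k\leq5l$ in the K3 case.
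\end{proposition}

\begin{proof}
The diagonals are given by \eqref{eqn:diag}, and the last statement follows from Proposition \ref{prop:integrate}. The same proposition shows that $f^t(\td(\tM))$ is distinguished. By \eqref{eqn:diag}, we get $\td(\tM)\in R(\tM)$. Since $\tM$ is symplectic, the odd components of $\ch(T\tM)$ vanish. The components of positive even degree are non-zero multiples of those of $\log\td(\tM)$, so they lie in $R(\tM)$.
\end{proof}

\section{The case of K3 surfaces}\label{sec:k3}

\subsection{}

In this section, $S$ is a K3 surface and $Y=\tM$. We keep the choices of Subsection \ref{sub:diag}.

\begin{proof}[Proof of Theorem \ref{thm:mck}]
Put $s=g'f^t$, so that $fs=\mathrm{Id}$. Let $e_i$ be the projector of $\sK$ onto its summands of the form $\st^{\otimes k}(-i)$, whose cohomology lies in degree $2i$. The morphism $sf$ is distinguished, so it commutes with the $e_i$ by \eqref{eqn:twist}. Hence:
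$$
\Pi_i=f\,e_i\,s\in R(Y^2)
$$
are orthogonal idempotents which add up to the diagonal and lift the K\"unneth projectors. Since $b\geq20$, Proposition \ref{prop:final} and \eqref{eqn:inj} show that $R(Y^l)$ injects into cohomology for $l\leq3$. If $\delta$ denotes the small diagonal, the remaining assertions are:
$$
\Pi_i=0\ \text{ for } i\notin[0,10],\qquad\Pi_i^t=\Pi_{10-i},\qquad\Pi_i(c_i(Y))=c_i(Y),
$$
$$
\Pi_{i''}\circ\delta\circ(\Pi_i\otimes\Pi_{i'})=0\ \text{ for } i''\neq i+i'.
$$
By Proposition \ref{prop:integrate}, the rings $R(Y^l)$ are stable under push-forward along projections. So these are identities in $R(Y^l)$ with $l\leq3$, and they all hold in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}, and of Theorem \ref{thm:bv} for K3 surfaces]
We keep the morphisms $f$ and $g'$, but we enlarge $\Lambda$ to $\NS(S)_\BQ$. This enlarges all the rings $R$. Proposition \ref{prop:integrate} holds for every $\Lambda$, so Proposition \ref{prop:final} remains true.

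By \cite[Theorem 1.7]{PR}, the Hodge structure $H^2(Y,\BQ)$ is the direct sum of $v^\perp$, embedded by the Mukai--Donaldson--Le Potier map, and the line spanned by the exceptional divisor. Thus $A^1(Y)$ is spanned by $j_*1$ and by determinant line bundles. The latter pull back to universal classes on $\tfM$, so $A^1(Y)\subset R(Y)$. As $H^1(Y)=0$, all divisors on $Y^l$ come from the factors.

The subring of Theorem \ref{thm:powers} is therefore contained in $R(Y^l)$. By Proposition \ref{prop:final}, it injects into cohomology whenever $R(S^k)$ does so for all $k\leq5l$. By \eqref{eqn:inj}, this happens if:
$$
5l\leq2\big(22-\rk\NS(S)\big)+1,
$$
and it happens for all $l$ if $\fh(S)$ is finite-dimensional. Since $\rk\NS(S)\leq20$, the inequality always holds for $l=1$.
\end{proof}

\section{The case of abelian surfaces}\label{sec:abelian}

\subsection{}

Let $S$ be abelian, and put $J=S\times\widehat S$. This group acts on $\tM$ by translation and tensor product. The Albanese map $a:\tM\to J$ is equivariant with respect to an isogeny of $J$, whose kernel we denote by $\Gamma$ (\cite[Section 4]{Yo}). So the fibers of $a$ are translates of each other, and for any fiber $Y$, the action map:
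$$
\epsilon:Y\times J\longrightarrow\tM
$$
is a finite \'etale cover with group $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:bv} for abelian surfaces]
A numerically trivial distinguished cycle on $S^k$ is zero. By Proposition \ref{prop:final}, the ring $R(\tM)$ therefore injects into cohomology.

Let us first show that some fiber of $a$ has its class in $R(\tM)$. Take an ample divisor $\Theta$ on $J$, replace $f^t(a^*\Theta)$ by the numerically equivalent distinguished cycle, and apply $fg'$. By \eqref{eqn:diag}, the result is a divisor in $R(\tM)$ which is numerically equivalent to $a^*\Theta$. Since $\Pic^0(\tM)=a^*\Pic^0(J)$, this divisor is $a^*\Theta'$, where $\Theta'$ is a translate of a symmetric ample class. Then $(\Theta')^4$ is a positive multiple of a point. We let $i:Y\hookrightarrow\tM$ be the fiber over this point, so that $[Y]\in R(\tM)$.

By \cite[Theorem 1.7]{PR}, the space $A^1(Y)$ is spanned by the restrictions of the exceptional divisor and of determinant line bundles. These restrictions depend only on cohomology classes, because $H^1(Y)=0$. So we may build the determinant line bundles from classes on $S$ with distinguished Chern character, and then they lie in $R(\tM)$. The Chern classes of $Y$ are the restrictions of those of $\tM$.

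Now let $z\in A^*(Y)$ be a homologically trivial polynomial in divisors and Chern classes. By the above, $z=i^*\gamma$ for some $\gamma\in R(\tM)$. The class $i_*z=\gamma\cdot[Y]$ lies in $R(\tM)$ and is homologically trivial, so it vanishes. Pulling it back by $\epsilon$ and projecting to $Y$ gives:
$$
\sum_{x\in\Gamma}x^*z=0.
$$
The connected group $J$ acts trivially on $H^2(\tM)$, so $\Gamma$ fixes $A^1(Y)$. It also fixes the Chern classes of $Y$. The sum above is thus $|\Gamma|\cdot z$, and we conclude that $z=0$.
\end{proof}

\end{document}
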